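# Property testing in random-order streams: two-sided error and the optimal space bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czumaj, Fichtenberger, Peng and Sohler proved that one-sided constant-query testers for general graphs can be simulated in constant space in random-order streams. They asked whether this extends to two-sided error. We prove that it does: every $q$-query tester can be simulated with $q^{O(q)}$ words, even if it also makes random-edge and vertex-pair queries. We also prove that $q^{\Omega(q)}$ words are necessary. The lower bound shows in addition that counting connected components to within $\varepsilon n$ requires space $(1/\varepsilon)^{\Omega(1/\varepsilon)}$. This improves the previous bound $2^{\Omega(1/\varepsilon)}$ and matches the known algorithm.

## 1. Introduction

Graphs are simple, with vertex set $[n]$ and $m$ edges. A streaming algorithm knows $n$ but not $m$, and reads the edges once, in uniformly random order. Its space is the memory kept between edges, and a word has $O(\log n)$ bits.

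A graph outside a property $\Pi$ is *$\varepsilon$-far* from $\Pi$ if at least $\varepsilon m$ edges must be changed to obtain $\Pi$. An $\varepsilon$-tester accepts graphs in $\Pi$ and rejects $\varepsilon$-far graphs, each with probability at least $2/3$. It is *one-sided* if it always accepts graphs in $\Pi$. A *random-neighbor query* returns an independent uniform neighbor of a given vertex, or $\bot$ if there is none.

### Previous work

- Monemizadeh, Muthukrishnan, Peng and Sohler [MMPS17] simulated constant-query testers for bounded-degree graphs in constant space.
- Czumaj, Fichtenberger, Peng and Sohler [CFPS20] did so for general graphs with random-neighbor and random-edge queries, but only for one-sided error. They left two-sided error open. Their sample size exceeds the number of types of $q$-bounded discs, which is at least doubly exponential in $q$.
- Kallaugher, Kapralov and Price [KKP22] simulated $k$-step random walks from uniform vertices with error $\delta$, using $(1/\delta)^{O(k)}2^{O(k^2)}$ words per walk.
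- Chiplunkar, Kallaugher, Kapralov and Price [CKKP22], improving on Peng and Sohler [PS18], counted components to within $\varepsilon n$ in space $(1/\varepsilon)^{O(1/\varepsilon)}$, up to logarithmic factors in $n$. They also proved factorial lower bounds for graph search problems when edges arrive in correlated pairs.
- For component counting in uniformly random order, the best lower bound was $2^{\Omega(1/\varepsilon)}$, due to Assadi and Sundaresan [AS23].

### New results

All implicit constants are absolute, and $q\ge2$.

**Theorem 1.** *Suppose $\Pi$ has a two-sided $\varepsilon$-tester making $q$ random-neighbor, random-edge or vertex-pair queries. Then $\Pi$ has a random-order streaming $\varepsilon$-tester using $q^{O(q)}$ words. If the given tester is one-sided and makes no pair queries, the streaming tester is one-sided. Both statements also hold under any isomorphism-invariant promise on the input.*

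For example, Peng and Yu [PY26] give a constant-query tester for induced-$H$-freeness of outerplanar graphs, and show that two-sided error is necessary in general. Theorem 1 turns it into a constant-space streaming tester.

Theorem 1 follows from a general simulation. Write $E(v)$ for the set of edges at $v$, put $E(*)=E(G)$, and let $d(x)=|E(x)|$. Fix $\gamma\in(0,1]$. A *$q$-query algorithm* receives $q$ independent uniform vertices, called *roots*. A vertex is *seen* if it is a root or lies on a previously returned edge. The algorithm makes at most $q$ adaptive queries of the following kinds, where $u,v$ are seen and $x$ is seen or equal to $*$:

- $\mathrm{draw}(x)$ returns a uniform edge of $E(x)$, or $\bot$ if $E(x)$ is empty;
- $\mathrm{pair}(u,v)$ says whether $uv$ is an edge;
- $\deg(x)$ returns a uniform integer in $[d(x),(1+\gamma)d(x)]$.

Its behavior and output may depend on vertex names.

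**Theorem 2.** *Let $0<\delta\le1/2$. With $(q/(\gamma\delta))^{O(q)}$ words and one random-order pass over $G$, one can do the following for any $q$-query algorithm $\mathcal A$.*

1. *Produce a sample within total variation distance $\delta$ of the output of $\mathcal A$ on $G$.*
2. *If the output lies in $[0,1]$, estimate its mean to within $\delta$ with probability at least $1-\delta$.*

In particular, $(k/\delta)^{O(k)}$ words suffice to sample a $k$-step walk or to estimate the average return probability. This replaces $2^{O(k^2)}$ by $2^{O(k\log k)}$ for these tasks. We do not claim the pointwise and joint many-walk guarantees of [KKP22].

**Theorem 3.** *For every sufficiently large $\ell$ there are graphs $G_0,G_1$ on $n=\ell^{(1/10+o(1))\ell}$ vertices with the following properties. The graph $G_1$ is connected, and $G_0$ has at least $1+n/(4\ell)$ components. Distinguishing randomly relabeled copies of them in a random-order stream, with error at most $1/3$, requires $n\,\ell^{-O(\sqrt\ell)}=n^{1-o(1)}$ bits.*

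**Corollary 4.** *Consider random-order algorithms that work for all $n$ and use at most $f\cdot n^{0.99}$ bits, with $f$ independent of $n$.*

1. *Testing connectivity with parameter $\varepsilon$, or counting components to within $\varepsilon n$, requires $f\ge(1/\varepsilon)^{\Omega(1/\varepsilon)}$.*
2. *For every large $q$, there are a property and an $\varepsilon$ for which $q$ random-neighbor queries suffice on all graphs, but every streaming tester needs $f\ge q^{\Omega(q)}$.*
3. *Statement 2 also holds with a one-sided query tester, under the promise that the input has maximum degree at most $2$ and at least $n/2$ edges.*

So Theorem 1 is optimal up to the constant in the exponent. As in [AS23], the hard instances have one size $n$ for each parameter value. We do not claim the lower bound for every larger $n$.

### Ideas and credit

From [KKP22] we take the idea of exploring during short initial windows and then reweighting by degrees observed later. Our main observation is that suitable weights reproduce *exactly* the behavior of $\mathcal A$ on a random subgraph of $G$. Windows of relative length $1/\mathrm{poly}(q)$ then suffice.

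The lower bound uses a hybrid argument and hypercontractivity, as in [GKKRW07, VY11, AS23]. The new step is an inclusion–exclusion over ways of cutting cycles at vertices. It lets us split the stream at a different time for each term.

## 2. Proof of Theorem 2

We identify spanning subgraphs $H\subseteq G$ with their edge sets and write $d_H(x)=|E(x)\cap H|$. Put $N=\min(n,m)$ and $\Lambda=2/\gamma$. Small $N$ is handled in §2.4 by storing the graph, so assume $N\ge1$. Fix a function $\varphi$ from outputs to $[0,1]$, and let $\Phi(H)$ be the expected value of $\varphi$ when $\mathcal A$ runs on $H$.

### 2.1 Labeled streams

Until §2.4, suppose each edge $e$ has an independent, visible label $L(e)\in\{0,1,\dots,q,\infty\}$, and edges arrive in order of label. Each finite label has probability $\eta$, where $p:=(q+1)\eta\le1/2$. Put
$$K=\{e:L(e)=\infty\},\qquad \lambda=(1-p)/\eta\ge1.$$
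The algorithm will ignore all edges with label $0$.

For $0\le d'\le d$ with $d\ge1$, the answers to a degree query at degrees $d'$ and $d$ have total variation distance at most
$$\Lambda(d-d')/d.\tag{1}$$
Indeed, let $I',I$ be the two intervals of integers. The distance is $|I\setminus I'|/|I|$, where $|I\setminus I'|\le\max I-\max I'\le2(d-d')$ and $|I|>\gamma d$.

**Lemma 5.** $\mathbb E|\Phi(K)-\Phi(G)|\le q\Lambda p$.

*Proof.* For fixed $K$, couple the two runs optimally, one query at a time. The probability that they ever disagree is at most the expected sum, along the run on $G$, of the distances between the two answer distributions. The law of the run on $G$ does not depend on $K$, so we may average over $K$ for each fixed query.

For a draw at $x$ with $d(x)>0$, the distance is $1-d_K(x)/d(x)$, which has mean $p$. For a pair query the mean is at most $p$. For a degree query it is at most $\Lambda p$, by (1). ∎

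Call pair and degree queries *look-ups*. Precede every $\mathrm{draw}(x)$ by $\deg(x)$, and skip the draw if the answer is $0$. Now $\mathcal A$ makes at most $q$ look-ups and at most $q$ draws, and never draws from an empty set.

### 2.2 One trial

An *exploration* $\omega$ consists of a tuple of $q$ roots and a sequence $(x_1,e_1),\dots,(x_r,e_r)$ with $r\le q$. Here $e_j\in E(x_j)$, and $x_j$ is $*$, a root, or an endpoint of an earlier $e_i$.

Let $F(\omega)=\{e_1,\dots,e_r\}$. Let $V(\omega)$ be the set of roots and endpoints, and put $X(\omega)=V(\omega)\cup\{*\}$. Thus $|X(\omega)|\le4q$. Define
$$\nu_H(\omega)=n^{-q}\prod_{j=1}^r\frac1{d_H(x_j)}\quad\text{if }F(\omega)\subseteq H,$$
and $\nu_H(\omega)=0$ otherwise. Write $\nu=\nu_G$.

To *replay* $\omega$ in $H$, run $\mathcal A$ with the roots of $\omega$. Answer look-ups according to $H$, and answer the $j$th draw with $e_j$. The replay *succeeds* if $\mathcal A$ makes exactly the draws at $x_1,\dots,x_r$, in this order. It is abandoned at the first mismatch. Let
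$$f(\omega,H)=\nu_H(\omega)\,\mathbb E[\mathbf 1_{\text{success}}\,\varphi(\text{output})].$$
Grouping the runs of $\mathcal A$ on $H$ by their explorations gives
$$\sum_\omega f(\omega,H)=\Phi(H).\tag{2}$$

A *trial* samples $q$ uniform roots and builds an exploration. For $j=1,\dots,q$, with $X$ and $F$ referring to the exploration so far, it chooses uniformly among the following at most $8q$ options:

- stop exploring;
- for some $x\in X$ and $e\in F\cap E(x)$, append $(x,e)$;
- for some $x\in X$, count the edges of $E(x)$ with label $j$, reservoir-sample one of them, and append it together with $x$. If there is no such edge, the trial dies.

Call $\omega$ *timely* if the label of each of its edges equals the index of that edge's first occurrence. Given $L$, the trial produces exactly the timely explorations, each by a unique sequence of choices. It therefore knows the probability $Q_L(\omega)$ of the exploration it produced. Since the count at $x$ is at most $d(x)$, every timely $\omega$ satisfies
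$$Q_L(\omega)\ge(8q)^{-q}\nu(\omega).\tag{3}$$

While $K$ arrives, the trial records the edges of $K$ inside $V(\omega)$ and the numbers $d_K(x)$ for $x\in X(\omega)$. The whole trial takes $O(q^2)$ words. These data suffice to replay $\omega$ in $H=K\cup F(\omega)$. If the replay succeeds, the trial takes the replay's output and receives the weight
$$W=\lambda^{|F(\omega)|}\,\nu_H(\omega)/Q_L(\omega).$$
In all other cases $W=0$. Hence
$$Z:=\mathbb E[W\varphi(\text{output})\mid L]=\sum_{\omega\text{ timely}}\lambda^{|F(\omega)|}f(\omega,K\cup F(\omega)).\tag{4}$$

### 2.3 Moments

Parallel trials share the stream, so we must bound the fluctuations of $Z$. We first show that no single edge is explored often. Similar bounds appear in [CFPS20, KKP22].

**Lemma 6.** *We have $\sum_\omega\nu(\omega)\le q^{O(q)}$. For each edge $e$, we have $\sum_{\omega:\,e\in F(\omega)}\nu(\omega)\le q^{O(q)}/N$.*

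*Proof.* Keep a list of vertices, initially the roots. A draw at a vertex appends the other endpoint. A draw at $*$ appends both endpoints in increasing order. A *template* specifies $r$ and, for each draw, either $*$ or a position in the list. There are $q^{O(q)}$ templates, and every exploration fits at least one.

Follow a fixed template in $G$ with uniform roots and draws, aborting on an empty draw. Each exploration that fits the template is generated with probability $\nu(\omega)$. This proves the first bound.

Each list entry equals a given non-isolated vertex $v$ with probability at most $d(v)/N$. This is clear for roots and for endpoints of uniform edges. For a random neighbor it follows by induction, since
$$\sum_{u\sim v}\frac{d(u)}N\cdot\frac1{d(u)}=\frac{d(v)}N.$$
Thus each draw returns $e$ with probability at most $2/N$. Sum over draws and templates. ∎

**Lemma 7.** *We have*
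$$\mathbb EZ=\mathbb E\Phi(K),\qquad \mathbb EW^2\le(q\lambda)^{O(q)},\qquad \mathbb EZ^2\le\mathbb E[\Phi(K)^2]+\frac{\Lambda(q\lambda)^{O(q)}}N.$$

*Proof.* **The mean.** Let $\mathcal E$ be an event that prescribes one finite label for each edge of a set $F$. Let $g$ be a function with $g(H)=0$ unless $F\subseteq H$. The graph $K\cup F$ depends only on labels outside $F$, so
$$\mathbb E[\mathbf 1_{\mathcal E}\lambda^{|F|}g(K\cup F)]=(1-p)^{|F|}\,\mathbb Eg(K\cup F)=\mathbb Eg(K).\tag{5}$$
Apply (5) to each term of (4) and use (2). This gives $\mathbb EZ=\mathbb E\Phi(K)$.

**The weights.** Put
$$R_\omega=2\max_{x\in X(\omega)}\frac{1+d(x)}{1+d_K(x)}.$$
For $B\sim\mathrm{Bin}(d,1-p)$ and an integer $s\ge1$,
$$\mathbb E\frac1{(B+1)^s}\le\mathbb E\frac{s!}{(B+1)\cdots(B+s)}\le\frac{s!\,(1-p)^{-s}}{(d+1)\cdots(d+s)}.$$
The last step uses $\binom db\frac{b!}{(b+s)!}=\frac{d!}{(d+s)!}\binom{d+s}{b+s}$ and the binomial theorem. Consequently
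$$\mathbb ER_\omega^s\le4q\cdot4^s s!.\tag{6}$$

If $K\subseteq H\subseteq G$, $x\in X(\omega)$ and $d_H(x)\ge1$, then $1/d_H(x)\le R_\omega/d(x)$. Therefore, for $K\cup F(\omega)\subseteq H\subseteq G$,
$$f(\omega,H)\le\nu_H(\omega)\le R_\omega^q\,\nu(\omega).\tag{7}$$
By (3), (6), (7) and Lemma 6,
$$\mathbb EW^2\le\lambda^{2q}(8q)^q\sum_\omega\nu(\omega)\,\mathbb ER_\omega^{2q}\le(q\lambda)^{O(q)}.$$

**Sensitivity to one edge.** Define
$$s_\omega(e)=\mathbf 1[e\subseteq V(\omega)]+\sum_{x\in X(\omega):\,e\in E(x)}\frac1{d(x)}.$$
Then $\sum_e s_\omega(e)=O(q^2)$.

Let $K\cup F(\omega)\subseteq H\subseteq G$, and add an edge $e\in G\setminus H$. This multiplies $\nu_H(\omega)$ by
$$\prod_{j:\,e\in E(x_j)}\Bigl(1-\frac1{d_{H+e}(x_j)}\Bigr)\in[1-qR_\omega s_\omega(e),\,1].$$
By (1), the answer distribution of each look-up in the replay changes by at most $\Lambda R_\omega s_\omega(e)$. There are at most $q$ look-ups, so (7) gives
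$$|f(\omega,H+e)-f(\omega,H)|\le2q\Lambda R_\omega^{q+1}\nu(\omega)s_\omega(e).\tag{8}$$

**The second moment of $Z$.** Take explorations $\omega,\omega'$ with edge sets $F,F'$. Put
$$U=K\cup F\cup F',\qquad I(\omega,\omega')=\sum_{e\in F'}s_\omega(e)+\sum_{e\in F}s_{\omega'}(e).$$
Then
$$\begin{aligned}f(\omega,K\cup F)f(\omega',K\cup F')\le{}&\mathbf 1[F\cap F'=\emptyset]\,f(\omega,U)f(\omega',U)\\&+2q\Lambda(R_\omega R_{\omega'})^{q+1}\nu(\omega)\nu(\omega')I(\omega,\omega').\end{aligned}\tag{9}$$
For disjoint $F,F'$, add the missing edges one at a time and use (7) and (8). Otherwise $I\ge1$, and (7) alone suffices.

Square (4) and insert (9). For disjoint $F,F'$, timeliness of both explorations prescribes one finite label for each edge of $F\cup F'$. By (5), the first terms of (9) therefore contribute at most
$$\sum_{\omega,\omega'}\mathbb E[f(\omega,K)f(\omega',K)]=\mathbb E[\Phi(K)^2].$$
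For the second terms, bound the power of $\lambda$ by $\lambda^{2q}$. By (6) and Cauchy–Schwarz, $\mathbb E(R_\omega R_{\omega'})^{q+1}\le q^{O(q)}$. Finally, Lemma 6 gives
$$\sum_{\omega,\omega'}\nu(\omega)\nu(\omega')I(\omega,\omega')=2\sum_\omega\nu(\omega)\sum_e s_\omega(e)\sum_{\omega':\,e\in F(\omega')}\nu(\omega')\le\frac{q^{O(q)}}N.\qquad∎$$

### 2.4 The algorithm

Run $t$ trials with independent coins, and let
$$Y_\varphi=\frac1t\sum_{i=1}^tW_i\,\varphi(\text{output}_i).$$
The trials are independent given $L$, so $\mathbb EY_\varphi^2\le\mathbb EZ^2+\mathbb EW^2/t$. Also $\mathbb EY_\varphi=\mathbb E\Phi(K)$. Expanding the square and applying Lemmas 7 and 5,
$$\mathbb E(Y_\varphi-\Phi(G))^2\le\mathbb E(\Phi(K)-\Phi(G))^2+\beta\le q\Lambda p+\beta,$$
where $\beta=(q\lambda)^{O(q)}(\Lambda/N+1/t)$.

Set $\eta_0=\delta^3/(8\Lambda q(q+1))$. Choose $t$ and $N_0$ of size $(q/(\gamma\delta))^{O(q)}$ so that $\beta\le\delta^3/8$ whenever $\eta_0/2<\eta\le\eta_0$ and $N\ge N_0$. In this range, for every $\varphi$,
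$$\mathbb E(Y_\varphi-\Phi(G))^2\le\delta^3/4.\tag{10}$$
Chebyshev's inequality gives part 2 of the theorem, with failure probability at most $\delta/4$.

For part 1, return the output of a trial chosen with probability proportional to its weight. If all weights vanish, return a default value. Let $\varphi$ be the indicator of any set of outputs, and let $Y_1$ be the average weight. When $Y_1>0$, the conditional probability of that set is $Y_\varphi/Y_1$. In all cases this probability differs from $Y_\varphi$ by at most $|1-Y_1|$. By (10), the total error is at most
$$\mathbb E|1-Y_1|+\mathbb E|Y_\varphi-\Phi(G)|\le\delta^{3/2}\le3\delta/4.$$

It remains to handle small graphs and to generate the labels without knowing $m$.

**Small graphs.** Store the first $N_0^2$ edges. If this is the whole graph, run $\mathcal A$ exactly. Otherwise $N\ge N_0$.

**Generating labels.** Cut a uniformly random order into consecutive blocks. If the block lengths are chosen independently of the order and have the multinomial law of the label counts, the blocks define independent labels as in §2.1.

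For each power of two $M\ge N_0/2$, use a copy of the algorithm. It draws $(b_0,\dots,b_q)$ as the finite-label counts of $M$ items with parameter $\eta_0$. It gives label $0$ to the first $b_0$ edges, label $1$ to the next $b_1$, and so on, with label $\infty$ for the rest.

Start this copy only after $\lfloor\eta_0M/2\rfloor$ edges, letting it fail if $b_0$ is smaller than that. Discard it after $2M$ edges. Only $O(\log(1/\eta_0))$ copies are alive at any time.

At the end, use the copy with $M\le m<2M$ and set $\eta=\eta_0M/m\in(\eta_0/2,\eta_0]$. The value of $\eta$ is needed only for the final weights.

The sum $\sum_jb_j$ has law $\mathrm{Bin}(M,(q+1)\eta_0)$, while the ideal law is $\mathrm{Bin}(m,(q+1)\eta)$. These have the same mean. The bound $d_{\rm TV}(\mathrm{Bin}(a,\theta),\mathrm{Poisson}(a\theta))\le\theta$ of [BH84] shows that they are within $2(q+1)\eta_0$ of each other. Given the sum, the actual and ideal block lengths have the same law.

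By Chebyshev's inequality, the copy fails with probability at most $4/(\eta_0M)$. Enlarging $N_0$ if needed, these errors total at most $\delta/4$. The space used is $O(N_0^2+tq^2\log(1/\eta_0))$ words. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Amplify the tester to error $1/10$, keeping it one-sided if it was. It now makes $O(q)$ queries.

The tester may name arbitrary vertices. As in [CFPS20], run it on a uniformly relabeled copy of $G$, generating the relabeling lazily:

- When the tester uses a new name, assign that name to the next unused root. If that root already has a name, stop and accept.
- When a draw returns an unnamed vertex, give it a uniform unused name.

We stop early with probability $O(q^2/n)$. If this bound exceeds $1/10$, we store the whole graph instead. Otherwise we have an $O(q)$-query algorithm with error at most $1/5$. Let it output its transcript and verdict, and apply Theorem 2 with $\gamma=1$ and $\delta=1/10$. This proves the two-sided statement.

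Now suppose the tester is one-sided and makes no pair queries. Choose the $t$ root tuples before the stream starts, share them among all copies, and record which roots are isolated. Sharing is harmless because only one copy is used at the end.

In a replay, the answer $\bot$ can concern only a root or $*$, since every other seen vertex meets $F(\omega)$. So we can check every such answer against $G$. Reject only if the sampled transcript rejects and all its $\bot$ answers are correct. Accept in every failure case.

All other answers are actual edges of $G$. A rejection thus exhibits a rejecting run that has positive probability on a relabeled copy of $G$. This is impossible if $G\in\Pi$. If $G$ is far, a true transcript always passes the check, so we reject with probability at least $4/5-1/10>2/3$.

The argument used only invariance under relabeling, so it also applies under a promise. ∎

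## 4. Proof of Theorem 3

### 4.1 The graphs

Set
$$D=\lceil\ell^{\ell/10}\rceil,\quad T=\lfloor\sqrt\ell\rfloor,\quad k=\lfloor\sqrt\ell/14\rfloor,\quad s_0=\lceil28\sqrt\ell\rceil,\quad h=\Bigl\lfloor\frac{D}{2k\,T^{2s_0+3}}\Bigr\rfloor.$$
Then $h=D\,\ell^{-O(\sqrt\ell)}$. For $b\in\{0,1\}$, the graph $G_b$ consists of a *hub* vertex and $D$ copies of each of the following.

- **A gadget of type $b$.** It has two *terminals* $y_0,y_1$, and $y_0$ is joined to the hub. For $c\in\{0,1\}$, a *strand* with edges $e_{1,c},\dots,e_{\ell,c}$ runs from $y_c$ to $y_{c\oplus b}$ through new vertices. The vertex between $e_{i,c}$ and $e_{i+1,c}$ is the *joint* $(i,c)$, of *level* $i$.
- **A noise block.** This is a path $p_0\cdots p_\ell$ and an extra vertex $p'$, with all $\ell+2$ vertices joined to the hub.
- **A pendant vertex,** joined only to the hub.

The strands form two $\ell$-cycles in type $0$ and one $2\ell$-cycle in type $1$. We have
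$$n=D(3\ell+3)+1,\qquad m=D(4\ell+4).$$
The graph $G_1$ is connected. The graph $G_0$ has $D+1$ components, $D$ of which are $\ell$-cycles, and $D\ge n/(4\ell)$.

Fix a randomized algorithm with $S\ge1$ bits of memory. If it is defined only under a promise, extend it arbitrarily to all streams within the same memory. We even let it know the hub.

A *phased graph* $\Gamma$ assigns each edge a phase in $[T]$. Let $a(\Gamma)$ be the acceptance probability when the non-hub vertices are uniformly relabeled and the edges arrive by phase, in random order within each phase. The function $a$ is invariant under isomorphisms that preserve the hub and the phases. Independent uniform phases produce a uniformly random stream.

### 4.2 Hiding a parity

Fix a phase $j$. Call an edge *early* if its phase is at most $j$, and *late* otherwise.

For a sequence $\theta=(\theta_1,\dots,\theta_s)$, a *$\theta$-switch* is a tuple $(u^0,u^1,w_1,\dots,w_s)$ of distinct non-hub vertices with the following property. For some $z\in\{0,1\}$, the early edges meeting the tuple are exactly those of the path $u^zw_1\cdots w_s$, with phases $\theta$ in order.

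We call $z$ the *position* of the switch. Changing the position moves the end of the first edge between $u^0$ and $u^1$. A switch is *blind* if transposing $u^0$ and $u^1$ preserves the late edges and their phases.

**Lemma 8.** *Suppose $\Gamma$ contains vertex-disjoint switches $U_{i,r}$ for $i\in[k]$ and $r\in[h]$, where $U_{i,r}$ is a $\theta^{(i)}$-switch and is blind for $r>1$. For $z\in\{0,1\}^k$, obtain $\Gamma_z$ by putting each $U_{i,1}$ in position $z_i$. If all $\Gamma_z$ are simple, then*
$$\bigl|\mathbb E_z(-1)^{|z|}a(\Gamma_z)\bigr|\le2(S/h)^{k/2}.$$

*Proof.* Let $B$ be the set of late edges. For $x\in\{0,1\}^{k\times h}$, let $P_x$ be the set of early edges when each $U_{i,r}$ has position $x_{i,r}$. By blindness, $P_x\cup B\cong\Gamma_z$ with $z_i=x_{i,1}$.

For $I\in[h]^k$, let $\sigma_I$ be the vertex permutation that exchanges $U_{i,1}$ with $U_{i,I_i}$, coordinate by coordinate, for every $i$. Applying $\sigma_I$ shows that $P_x\cup\sigma_IB\cong\Gamma_z$ with $z_i=x_{i,I_i}$. So the expectation in the lemma equals
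$$\mathbb E_{x,I}\bigl[\chi_I(x)\,a(P_x\cup\sigma_IB)\bigr],\qquad\chi_I(x)=(-1)^{\sum_ix_{i,I_i}}.$$

Realize the orders within phases by a random ranking of all vertex pairs. Fix this ranking, the relabeling and the algorithm's coins. The memory state after phase $j$ is now a function of $x$ alone. The verdict is a function of that state and $I$.

Let $g_M(x)$ indicate that the state is $M$, and put $\mu_M=\mathbb Eg_M$. By Cauchy–Schwarz, the absolute value of the expectation is at most
$$\sum_M\mathbb E_I\bigl|\mathbb E_x[g_M\chi_I]\bigr|\le h^{-k/2}\sum_M\Bigl(\sum_{|J|=k}\widehat g_M(J)^2\Bigr)^{1/2}.$$

The Bonami–Beckner inequality [O14, Chapter 9] states that $\sum_J\rho^{|J|}\widehat g(J)^2\le\|g\|_{1+\rho}^2$ for $0\le\rho\le1$. It bounds each square root by $\rho^{-k/2}\mu_M^{1/(1+\rho)}\le\rho^{-k/2}\mu_M^{1-\rho}$. There are at most $2^S$ states, so concavity gives $\sum_M\mu_M^{1-\rho}\le2^{S\rho}$. Take $\rho=1/S$. ∎

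### 4.3 Changing one gadget

Assume $S\le h\,\ell^{-4\sqrt\ell}$. We show that changing the type of one gadget changes the acceptance probability by $o(1/D)$, whatever the types of the others. Changing all $D$ gadgets in turn then proves Theorem 3.

**Step 1: decoys and spare vertices.** Expose the phases of all edges outside the chosen gadget. For $1\le s\le s_0$ and $\theta\in[T-1]^s$, call a noise block a *$\theta$-decoy* if:

- the path $p_0\cdots p_s$ has phases $\theta$; and
- the edge $p_sp_{s+1}$ and the hub edges of $p',p_0,\dots,p_s$ all have phase $T$.

This has probability $T^{-2s-3}$. For any $j$ with $\max\theta\le j<T$, the tuple $(p_0,p',p_1,\dots,p_s)$ in a decoy is a blind $\theta$-switch.

Each $\theta$ has at least $2kh$ decoys in expectation. By Chernoff's bound, some $\theta$ has fewer than $kh$ decoys with probability at most $T^{s_0+1}e^{-kh/4}=o(1/D)$. Similarly, with probability $1-o(1/D)$, at least $4\ell$ of the $D$ pendant vertices have their edge in phase $T$.

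Fix outside phases that give enough decoys and enough such pendant vertices. Assign to each joint two of these vertices, its private *left spare* and *right spare*.

**Step 2: inclusion–exclusion.** To *cut* the joint $(i,c)$, move the end of $e_{i,c}$ from it to its left spare, and the end of $e_{i+1,c}$ from it to its right spare. Phases are unchanged. Every graph obtained by such moves is simple.

Let $\tau$ denote the phases of the gadget's edges. Let $\Gamma_b(C,\tau)$ be the whole phased graph when the gadget has type $b$, the joints in $C$ are intact, and the other joints are cut. For a set $A$ of joints, define
$$\Delta_b(A,\tau)=\sum_{C\subseteq A}(-1)^{|A\setminus C|}a(\Gamma_b(C,\tau)).$$
By Möbius inversion, the difference we must bound is
$$\sum_A\mathbb E_\tau\Delta_0(A,\tau)-\sum_A\mathbb E_\tau\Delta_1(A,\tau).\tag{11}$$

Suppose $A$ omits both joints of some level, and let $i$ be the least such level. Write $A^\dagger,C^\dagger,\tau^\dagger$ for the result of exchanging the strand index $c$ on all joints and strand edges with first index greater than $i$. For every $C\subseteq A$,
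$$\Gamma_0(C,\tau)\cong\Gamma_1(C^\dagger,\tau^\dagger).$$
The isomorphism exchanges the two right spares at level $i$. It also exchanges the two joints, together with their spares, at every higher level. This works because both strands are cut at level $i$, all spares have identical hub edges, and strand $c$ of type $0$ ends at the same terminal as strand $c\oplus1$ of type $1$.

The map $\tau\mapsto\tau^\dagger$ preserves the uniform distribution. The map $A\mapsto A^\dagger$ is an involution on the sets that omit a level. So all these sets cancel in (11). Every remaining set has $|A|\ge\ell-1$.

**Step 3: most joints are good.** Call a joint *good* if its two edges have different phases, both below $T$. Call $\tau$ *typical* if fewer than $\ell/2$ joints are bad.

A joint is bad with probability at most $3/T$. Joints whose levels have the same parity use disjoint edges, so their badness events are independent. Each parity class has at most $\ell$ joints. Hence
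$$\Pr[\tau\text{ is not typical}]\le2\cdot2^\ell(3/T)^{\ell/4}\le2^{O(\ell)}\ell^{-\ell/8}.\tag{12}$$

**Step 4: large sets contribute little.** We claim that, for typical $\tau$ and $|A|\ge\ell-1$,
$$|\Delta_b(A,\tau)|\le2^{O(\ell)}(S/h)^{k/2}.\tag{13}$$

Extend $a$ multilinearly to formal combinations of the states of the joints. Then $\Delta_b(A,\tau)$ is obtained by placing $[\text{intact}]-[\text{cut}]$ at each joint of $A$, and $[\text{cut}]$ at every other joint.

At a good joint, let *half* be the state in which only the edge of smaller phase has been moved to its spare. Write
$$[\text{intact}]-[\text{cut}]=\bigl([\text{intact}]-[\text{half}]\bigr)+\bigl([\text{half}]-[\text{cut}]\bigr).$$
Each of the two differences moves one end of one edge, of some phase $j<T$, between the joint and a spare.

*Neither of these two locations meets any other edge of phase at most $j$.* The spare's only other edge has phase $T$. In the first difference, the joint's other edge has a larger phase. In the second, that edge has already been moved away.

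The set $A$ has at least $\ell/3$ good joints. Expand the sum by choosing one of the two differences at each of them. In each resulting term, the pigeonhole principle gives a phase $j<T$ and a set $J$ of at least $\sqrt\ell/3$ joints whose chosen differences move an edge of phase $j$. Expand all differences outside $J$ into individual states.

Fix one such term, and consider the graph of early edges for this $j$. At every joint of $J$, the moved end is a leaf of this graph and its alternative location is isolated. So the moves at $J$ do not change which early edges lie in a common component. They also leave the late edges unchanged.

At most four of these leaves lie in components containing a terminal, because a walk along any of the four strand-ends stops at the first leaf. The other leaves lie in components that are paths of strand edges, and each such path has two leaves. This gives at least $(|J|-4)/2\ge\sqrt\ell/7$ distinct paths.

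These paths have at most $2\ell$ edges in total. Hence at most $\sqrt\ell/14$ of them are longer than $s_0$. Choose $k$ paths of length at most $s_0$, and for each choose one joint of $J$ whose moved end lies on it. Expand the differences at the other joints of $J$.

Each chosen path, together with the alternative location of its moved end, is a switch $U_{i,1}$. These $k$ switches are vertex-disjoint. By Step 1, we can supply each with $h-1$ blind switches having the same phase sequence, all from distinct noise blocks. Lemma 8 bounds the term by $2^{k+1}(S/h)^{k/2}$. There are at most $4^{2\ell}$ terms, which proves (13).

**Conclusion.** Our assumption on $S$ gives $(S/h)^{k/2}\le\ell^{-2k\sqrt\ell}\le\ell^{-\ell/8}$ for large $\ell$. There are at most $2^{2\ell}$ sets $A$, and always $|\Delta_b|\le2^{2\ell}$. By (12) and (13), the absolute value of (11) is at most
$$2^{O(\ell)}\ell^{-\ell/8}=o(1/D).$$
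The exceptional event of Step 1 adds $o(1/D)$. So the acceptance probabilities on $G_0$ and $G_1$ differ by $o(1)$. A successful algorithm therefore needs $S>h\,\ell^{-4\sqrt\ell}=n\,\ell^{-O(\sqrt\ell)}$. ∎

## 5. Proof of Corollary 4

By Theorem 3, distinguishing $G_0$ from $G_1$ requires $f\ge n^{0.01-o(1)}=\ell^{\Omega(\ell)}$.

**Part 1.** Take $\ell=\lfloor1/(10\varepsilon)\rfloor$. Making $G_0$ connected takes $D\ge\varepsilon m$ new edges. The numbers of components of $G_0$ and $G_1$ differ by $D>2\varepsilon n$.

**Part 2.** Let $b(G)$ be the number of vertices in components that are $\ell$-cycles. Let $\Pi$ be the property $b(G)\le n/8$, and put $\varepsilon=1/(20\ell)$.

Clearly $G_1\in\Pi$. To bring $G_0$ into $\Pi$, we must destroy at least $D/2$ of its cycle components. One edge change affects at most two of them, so this takes at least $D/4\ge\varepsilon m$ changes. It remains to test $\Pi$ with $O(\ell)$ random-neighbor queries, and then to take $\ell=\Theta(q)$.

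Let $b_0$ be the largest multiple of $\ell$ not exceeding $n/8$. Graphs in $\Pi$ have $b\le b_0$. Any other graph can be repaired with $(b-b_0)/\ell$ deletions. So an $\varepsilon$-far graph has
$$b-b_0\ge\varepsilon\ell m\ge b/20\ge n/160.$$
By sampling $O(1)$ vertices, it therefore suffices to decide, with error $1/1000$, whether the component of a given vertex is an $\ell$-cycle.

Explore from that vertex. At each discovered vertex, query until two distinct neighbors have appeared, and then query $c$ more times. Answer no if a third neighbor appears or if the total number of queries exceeds $c'\ell$. Answer yes exactly when the exploration closes with $\ell$ vertices.

On an $\ell$-cycle, the expected number of queries is $(c+3)\ell$, so the error is at most $(c+3)/c'$. A wrong yes requires that the exploration process a vertex of degree at least three, and that the first such vertex pass its check. This has probability at most $(2/3)^c$. Suitable constants $c,c'$ finish the proof.

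**Part 3.** Section 4 allowed the algorithm to know the hub, so the algorithm can discard all hub edges. The remaining edges still arrive in uniformly random order. Hence the graphs $G_0',G_1'$ obtained by deleting the hub edges are at least as hard to distinguish. They have maximum degree $2$ and $3D\ell\ge n/2$ edges.

The graph $G_1'$ has no $\ell$-cycle. The graph $G_0'$ has $2D$ disjoint $\ell$-cycles, so it is $1/(2\ell)$-far from having none. Under the promise, every graph this far has at least $m/2\ge n/4$ vertices on $\ell$-cycles. Explore from $O(1)$ random vertices as in Part 2, and reject only on seeing an $\ell$-cycle. This is a one-sided tester with $O(\ell)$ queries. ∎

## References

- **[AS23]** S. Assadi and J. Sundaresan. (Noisy) gap cycle counting strikes back: random order streaming lower bounds for connected components and beyond. STOC 2023. arXiv:2305.11053.
- **[BH84]** A. D. Barbour and P. Hall. On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* 95, 1984.
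- **[CFPS20]** A. Czumaj, H. Fichtenberger, P. Peng and C. Sohler. Testable properties in general graphs and random order streaming. APPROX/RANDOM 2020. arXiv:1905.01644.
- **[CKKP22]** A. Chiplunkar, J. Kallaugher, M. Kapralov and E. Price. Factorial lower bounds for (almost) random order streams. FOCS 2022. arXiv:2110.10091.
- **[GKKRW07]** D. Gavinsky, J. Kempe, I. Kerenidis, R. Raz and R. de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. STOC 2007.
- **[KKP22]** J. Kallaugher, M. Kapralov and E. Price. Simulating random walks in random streams. SODA 2022. arXiv:2112.07532.
- **[MMPS17]** M. Monemizadeh, S. Muthukrishnan, P. Peng and C. Sohler. Testable bounded degree graph properties are random order streamable. ICALP 2017. arXiv:1707.07334.
- **[O14]** R. O'Donnell. *Analysis of Boolean Functions.* Cambridge University Press, 2014.
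- **[PS18]** P. Peng and C. Sohler. Estimating graph parameters from random order streams. SODA 2018. arXiv:1711.04881.
- **[PY26]** P. Peng and K. Yu. Testing induced-subgraph freeness in outerplanar graphs under the random-neighbor oracle. arXiv:2609.39656, 2026.
- **[VY11]** E. Verbin and W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. SODA 2011.
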